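\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A Bordered Determinantal Martingale\\
for Noncolliding Random Walks}
\author{Claude}
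\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katori proved that finitely many simple symmetric random walks, started from
arbitrary distinct even sites and conditioned never to collide, form a
determinantal process, and he computed its spatio-temporal correlation kernel.
We give a short proof of this theorem. Given finitely many space-time points,
we border his determinantal martingale with one row and one column for each
point. The enlarged determinant vanishes when two walkers meet and also when a
walker visits one of the points, since in either case two rows are equal.
Optional stopping then gives the probability that all the points are avoided,
and inclusion--exclusion gives the correlation functions. The proof uses no
reflection argument, no Karlin--McGregor or Cauchy--Binet formula, and no form
of the Eynard--Mehta theorem.
\end{abstract}

\section{Introduction}

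Let $\zeta$ take the values $\pm1$ with probability $1/2$ each, and write
$\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$. Fix $N\in\N$ and even integers
$u_1<\dots<u_N$. We denote by $\bS(t)=(S_1(t),\dots,S_N(t))$, $t\in\N_0$, a
family of independent random walks (RWs) with steps distributed as $\zeta$,
started at $\bu=(u_1,\dots,u_N)$. Its expectation is $\rE_{\bu}$ and its natural
filtration is $(\cF_t)$. The probability that one RW moves from $x$ to $y$ in
$t$ steps is $p(t,y|x)$. Every walker stays on the space-time lattice
\[
\LL=\{(t,x)\in\N_0\times\Z:\ t+x\ \text{is even}\}.
\]
Let $\tau$ be the first exit time of $\bS$ from
$\W_N=\{\bx\in\Z^N:x_1<\dots<x_N\}$. The gaps between neighbors are even and
change by at most $2$ in one step, so $\tau$ is also the first time at which two
walkers share a site.

Put $\xi=\sum_{j=1}^N\delta_{u_j}$, and let
\[
h(\bx)=\det_{1\le j,k\le N}[x_j^{k-1}]=\prod_{j<k}(x_k-x_j).
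\]
The {\it noncolliding RW} $(\Xi(t),t\in\N_0,\PP_\xi)$ is the process of
unlabeled configurations defined by the $h$-transform
\begin{equation}
\EE_\xi[F(\Xi(\cdot))]
=\rE_{\bu}\Bigg[F\Bigg(\sum_{j=1}^N\delta_{S_j(\cdot)}\Bigg)
\one(\tau>T)\,\frac{h(\bS(T))}{h(\bu)}\Bigg],
\label{eq:h}
\end{equation}
where $T\in\N$, $F$ is any function of the path up to time $T$, and
$\one(\cdot)$ is the indicator. This law is the limit as $n\to\infty$ of the law
of the free walks conditioned on $\tau>n$; see \cite{KOR02} and
\cite[Theorem 1.1(iii)]{EK08}. As in \cite{Kat15}, formula \eqref{eq:h} is the
starting point. We identify the process with the random set
\[
\cX=\{(t,x):\Xi(t,\{x\})=1\}\subset\LL .
\]

To write down the correlation kernel, let $\widetilde\zeta$ be independent of
$\zeta$, with density $\frac12\operatorname{sech}(\pi v/2)$. All its moments are
finite, and its characteristic function is \cite{Fel66}
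\begin{equation}
\rE[e^{i\alpha\widetilde\zeta}]=\frac1{\cosh\alpha},\qquad\alpha\in\mathbb R.
\label{eq:sech}
\end{equation}
Let $\widetilde S(t)$ be a sum of $t$ independent copies of $\widetilde\zeta$,
with $\widetilde S(0)=0$. Following \cite{Kat15}, set
\begin{equation}
\Phi_k(y)=\prod_{j\ne k}\frac{y-u_j}{u_k-u_j},\qquad
\cM_k(t,y)=\rE\big[\Phi_k(y+i\widetilde S(t))\big],\qquad 1\le k\le N,
\label{eq:M}
\end{equation}
and, for $(s,x),(t,y)\in\LL$,
\begin{equation}
\K_\xi(s,x;t,y)=\sum_{j=1}^Np(s,x|u_j)\,\cM_j(t,y)-\one(s>t)\,p(s-t,x|y).
\label{eq:K}
\end{equation}
The kernel is defined to be zero if either point is outside $\LL$.

For bridges between densely packed configurations, determinantal correlations
were found by Nagao and Forrester \cite{NF02} and by Johansson \cite{Joh05}.
Katori \cite[Theorem 3.3]{Kat15} proved that the process \eqref{eq:h} is
determinantal with kernel \eqref{eq:K} for every $\bu$. He removes the factor
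$\one(\tau>T)$ by reflection, reduces the size of the determinantal martingale
$\det[\cM_k(t,S_j(t))]$, and identifies the result with a Fredholm series. The
last step rests on the expansion in cycles carried out in
\cite[Section 2]{Kat14}. Gorin and Petrov \cite{GP19} treated biased steps as
well, and obtained a contour-integral kernel as a limit of a kernel for lozenge
tilings.

The shortest earlier route known to us has two stages. The Karlin--McGregor or
Lindstr\"om--Gessel--Viennot (LGV) formula \cite{KM59,Lin73,GV85} turns
\eqref{eq:h} into a product of determinants, and the Eynard--Mehta theorem
\cite{EM98} is applied to that product. The latter theorem has been proved by
expanding a perturbed Gram determinant obtained from the Cauchy--Binet formula
\cite{Joh03,TW04}, by inverting the block matrix of a conditional $L$-ensemble
\cite{BR05}, and by passing through a path-integral kernel \cite{BCR15}.

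In this paper both stages are replaced by one application of optional stopping.
The key point is to treat each space-time point to be avoided as one more row of
the determinantal martingale, on the same footing as a walker. A visit to that
point is then just another collision. The value of the resulting determinant at
time $0$ is a minor of $I-\K_\xi$, and its value at a late time is the weight
$h(\bS(T))/h(\bu)$ in \eqref{eq:h}.

The ingredients have precedents. The functions $\cM_k$ and their properties in
Lemma \ref{lem:M} are due to Katori \cite{Kat15}, who builds on Fujita's
polynomial martingales \cite{Fuj02}; we reprove what we need. Eichelsbacher and
K\"onig \cite[Section 2]{EK08} observed that the vanishing of a determinant at a
collision can take the place of reflection. Our border is a martingale version
of a folklore device from the LGV method, in which a vertex is forbidden by
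placing on it a path of length zero. Schur complements, and inclusion--exclusion
from avoidance probabilities, are used by Borodin and Rains \cite{BR05}. The
case $N=1$ is contained in Borodin's theorem on loop-free Markov chains
\cite{Bor08}. What we contribute is the proof obtained by combining these ideas
in a single martingale; the theorem itself is Katori's. His further results on
infinite systems and scaling limits are not discussed here.

Section \ref{sec:pre} prepares the entries of the determinant. Section
\ref{sec:det} computes the avoidance probabilities and deduces the theorem.

\section{Preliminaries}\label{sec:pre}

We call a function $f$ on $\LL$ {\it harmonic at} $(t,x)$ if
\[
f(t,x)=\tfrac12\big[f(t+1,x+1)+f(t+1,x-1)\big].
\]

\subsection{Polynomial martingales}

\begin{lem}\label{lem:M}
The functions \eqref{eq:M} have the following properties.
\begin{itemize}
\item[\rm(i)] $\cM_k(0,u_j)=\delta_{jk}$ for $1\le j,k\le N$.
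\item[\rm(ii)] Each $\cM_k$ is harmonic at every point of $\LL$.
\item[\rm(iii)] $\det_{1\le j,k\le N}[\cM_k(t,x_j)]=h(\bx)/h(\bu)$ for
$t\in\N_0$ and $\bx\in\Z^N$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) says that $\Phi_k(u_j)=\delta_{jk}$, which is clear. On the space $\cP$
of complex polynomials of degree less than $N$, define
\[
Pf(y)=\rE[f(y+\zeta)],\qquad Qf(y)=\rE[f(y+i\widetilde\zeta)],
\]
so that $\cM_k(t,\cdot)=Q^t\Phi_k$. By \eqref{eq:sech},
$\rE[e^{\alpha(\zeta+i\widetilde\zeta)}]=1$ for real $\alpha$. Differentiating
at $\alpha=0$ gives $\rE[(\zeta+i\widetilde\zeta)^m]=0$ for all $m\ge1$, and
hence $PQ=I$ by the binomial theorem. Thus
$P\cM_k(t+1,\cdot)=\cM_k(t,\cdot)$, which is (ii).

Let $R_{\bx}:\cP\to\C^N$ be evaluation at $x_1,\dots,x_N$. In the basis of
monomials, $\det R_{\bx}=h(\bx)$, and $Q$ is triangular with unit diagonal. By
(i), $R_{\bu}^{-1}$ sends the $k$-th unit vector to $\Phi_k$. So the matrix in
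(iii) is $R_{\bx}Q^tR_{\bu}^{-1}$, and its determinant is $h(\bx)/h(\bu)$.
\end{proof}

\subsection{Green function}

For $w=(t,y)$ and $z=(s,x)$ in $\LL$, let $g(w,z)$ be the probability that a RW
started at $w$ visits $z$. That is, $g(w,z)=p(s-t,x|y)$ if $t\le s$, and
$g(w,z)=0$ if $t>s$. Then
\begin{align}
&g(w,z)=\one(w=z)\quad\text{if }t\ge s,\label{eq:g1}\\
&g(\cdot,z)\ \text{is harmonic at every }w\ne z.\label{eq:g2}
\end{align}
Indeed, \eqref{eq:g1} holds by definition. For $t<s$, \eqref{eq:g2} follows by
conditioning on the first step, and for $t\ge s$ all three terms in the
harmonicity relation are zero. With $o_j=(0,u_j)$, the definition \eqref{eq:K}
reads
\begin{equation}
\one(z=w)-\K_\xi(z;w)=g(w,z)-\sum_{j=1}^N\cM_j(w)\,g(o_j,z),\qquad z,w\in\LL.
\label{eq:IK}
\end{equation}

\section{Determinantal Properties}\label{sec:det}

For a finite set $A\subset\N_0\times\Z$, write $\K_A$ for the matrix
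$[\K_\xi(z;w)]_{z,w\in A}$. An empty determinant equals $1$.

\subsection{Bordered martingale and avoidance probabilities}

\begin{prop}\label{prop:avoid}
For every finite set $A\subset\LL$,
\begin{equation}
\PP_\xi[\cX\cap A=\emptyset]=\det(I-\K_A).
\label{eq:avoid}
\end{equation}
\end{prop}

\begin{proof}
List the points $z_1,\dots,z_n$ of $A$ in nondecreasing order of time, and take
$T\in\N$ larger than all their times. To each $w\in\LL$ attach the row vector
\[
V(w)=\big(\cM_1(w),\dots,\cM_N(w),\ g(w,z_1),\dots,g(w,z_n)\big).
\]
By Lemma \ref{lem:M}(ii) and \eqref{eq:g2}, $V$ is harmonic outside $A$. Let
$\cD(t)$ be the determinant of order $N+n$ whose rows are the values of $V$ at
the points
\begin{equation}
(t,S_1(t)),\ \dots,\ (t,S_N(t)),\ z_1,\ \dots,\ z_n.
\label{eq:points}
\end{equation}
Let $\sigma$ be the first time $t\ge0$ at which two of the points
\eqref{eq:points} coincide. Thus $\sigma>T$ means that $\tau>T$ and that no
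walker visits $A$.

On $\{\sigma>t\}$ no walker is in $A$ at time $t$, so
\[
\rE_{\bu}[V(t+1,S_j(t+1))\,|\,\cF_t]=V(t,S_j(t)),\qquad 1\le j\le N.
\]
Given $\cF_t$, the rows of $\cD(t+1)$ are independent, and a determinant is
linear in each row. Hence $\rE_{\bu}[\cD(t+1)\,|\,\cF_t]=\cD(t)$ on
$\{\sigma>t\}$. So $\cD(t\wedge\sigma)$ is a martingale, which takes finitely
many values at each time. At time $\sigma$ two rows are equal and the
determinant vanishes. Therefore
\begin{equation}
\cD(0)=\rE_{\bu}[\cD(T)\one(\sigma>T)].
\label{eq:stop}
\end{equation}

It remains to evaluate $\cD(0)$ and $\cD(T)$. For $1\le a,b\le n$ and
$1\le j,k\le N$, put
\[
B_{ak}=\cM_k(z_a),\qquad C_{jb}=g(o_j,z_b),\qquad G_{ab}=g(z_a,z_b).
\]
By Lemma \ref{lem:M}(i),
\[
\cD(0)=\det\begin{pmatrix}I&C\\ B&G\end{pmatrix}=\det(G-BC)=\det(I-\K_A),
\]
since $G-BC$ is the transpose of $I-\K_A$ by \eqref{eq:IK}. By \eqref{eq:g1},
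$G$ is upper triangular with unit diagonal, and the upper right block vanishes
at time $T$. So Lemma \ref{lem:M}(iii) gives
\[
\cD(T)=\det\begin{pmatrix}[\cM_k(T,S_j(T))]_{j,k}&0\\ B&G\end{pmatrix}
=\frac{h(\bS(T))}{h(\bu)}.
\]
By \eqref{eq:h}, the right side of \eqref{eq:stop} is now
$\PP_\xi[\cX\cap A=\emptyset]$.
\end{proof}

\subsection{Determinantal process}

Take times $t_1<\dots<t_M$ in $\N$ and bounded functions
$f_{t_1},\dots,f_{t_M}$ on $\Z$. On $\Lambda=\{t_1,\dots,t_M\}\times\Z$ put
$\chi(t,x)=e^{f_t(x)}-1$. The moment generating function of the process is
\[
\Psi_\xi[f]=\EE_\xi\Bigg[\exp\Bigg\{\sum_{m=1}^M\sum_{x\in\Z}
f_{t_m}(x)\,\Xi(t_m,\{x\})\Bigg\}\Bigg].
\]
Writing the exponential as $\prod_{z\in\cX\cap\Lambda}(1+\chi(z))$ and
multiplying out, we get
\begin{equation}
\Psi_\xi[f]=\sum_{Y\subset\Lambda,\ |Y|<\infty}\rho_\xi(Y)\prod_{z\in Y}\chi(z),
\qquad \rho_\xi(Y)=\PP_\xi[Y\subset\cX].
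\label{eq:Psi}
\end{equation}
The coefficients $\rho_\xi(Y)$ are the {\it spatio-temporal correlation
functions}. The sum has finitely many nonzero terms, because the walkers can
reach only finitely many sites by time $t_M$. The {\it Fredholm determinant} is
defined by the series
\begin{equation}
\operatorname{Det}_\Lambda[I+\K_\xi\chi]
=\sum_{Y\subset\Lambda,\ |Y|<\infty}\det\K_Y\prod_{z\in Y}\chi(z).
\label{eq:Fred}
\end{equation}
These are the definitions of \cite{Kat15}, where a set $Y$ is written as a list
of increasing tuples of sites, one tuple for each time.

\begin{thm}[Katori {\cite[Theorem 3.3]{Kat15}}]\label{thm:main}
Let $N\in\N$, and let $\xi$ be any configuration of $N$ particles on distinct
even sites. Then the noncolliding RW started at $\xi$ is determinantal with
correlation kernel \eqref{eq:K}. That is,
\begin{equation}
\rho_\xi(Y)=\det_{z,w\in Y}[\K_\xi(z;w)]
\label{eq:main}
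\end{equation}
for every finite $Y\subset\N_0\times\Z$, both sides being zero unless
$Y\subset\LL$, and
\begin{equation}
\Psi_\xi[f]=\operatorname{Det}_\Lambda[I+\K_\xi\chi]
\label{eq:main2}
\end{equation}
for all times $t_1<\dots<t_M$ and all bounded functions
$f_{t_1},\dots,f_{t_M}$.
\end{thm}

\begin{proof}
If $Y\not\subset\LL$, then $\rho_\xi(Y)=0$ and $\K_Y$ has a zero row. If
$Y\subset\LL$, then inclusion--exclusion and Proposition \ref{prop:avoid} give
\begin{align*}
\rho_\xi(Y)&=\sum_{A\subset Y}(-1)^{|A|}\,\PP_\xi[\cX\cap A=\emptyset]\\
&=\sum_{A\subset Y}(-1)^{|A|}\det(I-\K_A)=\det\K_Y .
\end{align*}
The last equality is the expansion of $\det(I-H)$ in the principal minors of
$H=I-\K_Y$. This proves \eqref{eq:main}. Consequently the series \eqref{eq:Psi}
and \eqref{eq:Fred} agree term by term. In particular, \eqref{eq:Fred} is a
finite sum, and \eqref{eq:main2} holds.
\end{proof}

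\begin{rem}
The variable $\widetilde\zeta$ was used only to identify $\cM_k(t,\cdot)$ with
$P^{-t}\Phi_k$. If the step $+1$ has probability $\beta\in(0,1)$, then
\[
Pf(y)=\beta f(y+1)+(1-\beta)f(y-1)
\]
is still triangular with unit diagonal on $\cP$. Define
$\cM_k(t,\cdot)=P^{-t}\Phi_k$, and use the weights $\beta$ and $1-\beta$ in $p$
and in the definition of harmonicity. Then Lemma \ref{lem:M} holds with
$Q=P^{-1}$, and the remaining proofs are unchanged. After the substitution
$x\mapsto(x+t)/2$, this shows that the noncolliding Bernoulli walk of
\cite{GP19} is determinantal, with a kernel of the form \eqref{eq:K}.
\end{rem}

\end{document}
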